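\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\udenom}{\operatorname{udenom}}
\newcommand{\pole}{\operatorname{pole}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Universal Denominators via Constant Terms]
{Universal Denominators for Binary Forms via Constant Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal denominator of a graded ring is the least common denominator
of the Hilbert series of its homogeneous ideals. Derksen proved that for the
invariants of binary forms it is given by a product formula of Dixmier. We
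give a simpler proof of this theorem. Derksen's proof, like a recent one by
Han, computes dimensions of fixed loci in the quotient variety. Here that
geometry is replaced by two identities between Laurent polynomials. The
first passes from $\SL_2$ to its torus, and the second removes the weights
of the torus one at a time.
\end{abstract}

\maketitle

\section{Definitions and classical facts}

Throughout, $K$ is a field of characteristic $0$, $G=\SL_2$ and $n\geq 3$.
We write $V_j$ for the space of binary forms of degree $j$, and put
$S=K[V_n]$ and $R=S^G$. The diagonal torus $T\subset G$ acts on the $n+1$
variables of $S$ with the weights
$$
W=\{-n,-n+2,\dots,n\},
$$
so $S$ is bigraded by degree and weight. The Hilbert series of a module $M$,
graded by degree, is $H(M,t)=\sum_i\dim(M_i)\,t^i$. We set $\varepsilon=2$
if $n$ is odd and $\varepsilon=1$ if $n$ is even. Thus $\varepsilon w$ is
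even for all $w\in W$.

\begin{definition}
For a rational function $F(t)$ and a complex number $\zeta\neq0$, let
$\pole_\zeta F$ be the order of the pole of $F$ at $\zeta$, or $0$ if there
is no pole. Put
$$
u(\zeta)=\max_I\ \pole_\zeta H(I,t),
$$
where $I$ runs over the homogeneous ideals of $R$, including $R$ itself.
Derksen's {\bf universal denominator} $\udenom(R,t)$ is the polynomial with
constant term $1$ that vanishes to order $u(\zeta)$ at each $\zeta\neq 0$.
\end{definition}

Our goal is Theorem~\ref{main}, the formula for $\udenom(R,t)$ obtained in
\cite[\S6]{De}. We assume no result from that paper. We use only the
following textbook facts (see \cite{Hi,Sp,DK}).
\begin{enumerate}
\item[(F1)] (Hilbert) The algebra $R$ is finitely generated, of Krull
dimension $n-2$. Each module of covariants $(S\otimes V_j)^G$ is finitely
generated over $R$. Every ideal $I$ of $R$ satisfies $(IS)^G=I$.
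\item[(F2)] (Cayley--Sylvester) If $U$ is a finite dimensional
representation of $G$ with weight spaces $U_j$, then
$\dim U_j=\dim U_{-j}$, and
$\dim(U\otimes V_j)^G=\dim U_j-\dim U_{j+2}$ for $j\geq0$.
\item[(F3)] (Hilbert--Serre) Over a $K$-algebra generated by homogeneous
elements of nonzero degrees $d_1,\dots,d_s$ in $\N$, the Hilbert series of a
finitely generated graded module is a Laurent polynomial divided by
$\prod_i(1-t^{d_i})$, and its pole order at $1$ is the Krull dimension of
the module. Likewise, the bigraded Hilbert series of a bigraded ideal of $S$
is a Laurent polynomial in $t,z$ divided by $\prod_{w\in W}(1-tz^w)$.
\end{enumerate}
By (F1) and (F3), $\udenom(R,t)$ exists and its zeros are roots of unity.
From now on $\zeta$ is a root of unity.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every finitely generated graded $R$-module $M$ satisfies
$\pole_\zeta H(M,t)\leq u(\zeta)$.
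\item[(b)] If $\zeta^\varepsilon=1$, then $u(\zeta)=n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adjoining homogeneous generators one at a time filters $M$ with cyclic
quotients. So $H(M,t)$ is a finite sum of series $t^s(H(R,t)-H(I,t))$.

(b) For $0<t<1$ we have $0\leq H(I,t)\leq H(R,t)$, hence
$u(1)=\dim R=n-2$. If $n$ is odd, a monomial of weight $0$ has even degree.
Then every $H(I,t)$ is even, and $u(-1)=u(1)$.
\end{proof}

\section{The universal denominator and constant terms}

\begin{definition}
Let $\Lambda=\Z[t^{\pm1},z^{\pm1}]$. For $A\subseteq W$ put
$$
Q_A=\prod_{w\in A}(1-tz^w),\qquad Q=Q_W.
$$
For $P\in\Lambda$, expand $P/Q_A$ as a Laurent series in $t$ over
$\Z[z^{\pm1}]$. The {\bf constant term} $\CT(P/Q_A)\in\Z((t))$ is the
coefficient of $z^0$. The operation $\CT$ is linear over $\Z[t^{\pm1}]$.
\end{definition}

\begin{theorem}\label{compare}
For each $P\in\Lambda$, the series $\CT(P/Q)$ is rational. If
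$\zeta^\varepsilon\neq1$, then
$$
u(\zeta)=\max_{P\in\Lambda}\ \pole_\zeta\CT(P/Q).
$$
\end{theorem}

\begin{proof}
Let $I$ be a homogeneous ideal of $R$. The ideal $IS$ is $G$-stable, and by
(F3) its bigraded Hilbert series is $P/Q$ for some $P\in\Lambda$. By (F1)
and (F2),
$$
H(I,t)=H((IS)^G,t)=\CT\big((1-z^2)P/Q\big).
$$
This gives the inequality $\leq$.

For the converse, put $F_j=\CT((1-z^2)z^j/Q)$. By (F2), $F_j$ is the Hilbert
series of $(S\otimes V_j)^G$ when $j\geq0$. The symmetry $z\mapsto z^{-1}$
of $Q$ gives $F_{-j-2}=-F_j$, and in particular $F_{-1}=0$. By
Lemma~\ref{basic}(a) and linearity, $\CT((1-z^2)P/Q)$ is therefore rational
with pole order at most $u(\zeta)$ at $\zeta$, for every $P\in\Lambda$.

Each factor $1-tz^w$ of $Q$ divides $1-t^\varepsilon z^{\varepsilon w}$,
which is congruent to $1-t^\varepsilon$ modulo $1-z^2$. Multiplying over
$w\in W$, we find $P_1,P_2\in\Lambda$ with
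\begin{equation}\label{first}
(1-t^\varepsilon)^{n+1}=(1-z^2)P_1+QP_2 .
\end{equation}
Multiply by $P/Q$ and take constant terms:
$$
(1-t^\varepsilon)^{n+1}\CT(P/Q)=\CT\big((1-z^2)PP_1/Q\big)+\CT(PP_2).
$$
The last term is a Laurent polynomial. So $\CT(P/Q)$ is rational, and its
pole order at $\zeta$ is at most $u(\zeta)$ if $\zeta^\varepsilon\neq1$.
\end{proof}

\begin{remark}
The first paragraph of the proof is the rank one case of an argument
sketched in \cite[Remark~3.5]{De}, and covariants are related to the
universal denominator in \cite[Theorem~3.6]{De}. What we add is the
identity~\eqref{first}, which reverses that argument. It takes the place of
the study of general forms, their orbits and the rank of a differential in
\cite[\S6]{De}.
\end{remark}

\section{Poles of Constant Terms}

The group no longer plays a role. We express the maximum in
Theorem~\ref{compare} in terms of subsets of $W$.

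\begin{definition}
Let $A\subseteq W$ with $\#A\geq2$, and let $\delta=\delta(A)$ be the
greatest common divisor of the differences of its elements. All $w\in A$
have the same class in $\Z/\delta\Z$. The order of this class is
$$
g(A)=\delta/\gcd(\delta,w).
$$
We call $A$ {\bf $d$-admissible} if $d$ divides $g(A)$. Let $m_d$ be the
largest value of $\#A-1$ for a $d$-admissible set $A$, or $0$ if there is no
such set.
\end{definition}

For $k\in\Z^A$ we write $|k|=\sum_{w\in A}k_w$, and we call $k$ a
{\it relation} if $\sum_{w\in A}k_ww=0$.

\begin{lemma}\label{relations}
As $k$ runs over the relations, $|k|$ runs over the multiples of $g(A)$.
\end{lemma}

\begin{proof}
Fix $v\in A$. After eliminating $k_v$, a relation with $|k|=s$ is an integer
solution of $sv=\sum_{w\neq v}k_w(v-w)$. One exists exactly when
$\delta\mid sv$, that is, when $g(A)\mid s$.
\end{proof}

\begin{theorem}\label{poles}
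If $\zeta$ has order $d\geq2$, then
$$
\max_{P\in\Lambda}\ \pole_\zeta\CT(P/Q)=m_d.
$$
\end{theorem}

\begin{proof}
For the upper bound we show, by induction on the nonempty set
$A\subseteq W$, that
$$
\pole_\zeta\CT(P/Q_A)\leq\min\{\#A-1,\,m_d\}\quad\text{for all }P\in\Lambda.
$$
If $A=\{w\}$, the constant term is a Laurent polynomial when $w\neq0$, and a
Laurent polynomial divided by $1-t$ when $w=0$. It has no pole at $\zeta$.

Let $\#A\geq2$ and $g=g(A)$. By Lemma~\ref{relations} there is a relation
$k$ with $t^g=\prod_{w\in A}(tz^w)^{k_w}$. This product is $1$ modulo the
ideal of $\Lambda$ generated by the $1-tz^w$ with $w\in A$. So
\begin{equation}\label{second}
1-t^g=\sum_{w\in A}(1-tz^w)L_w
\end{equation}
for some $L_w\in\Lambda$. Multiply by $P/Q_A$ and take constant terms:
$$
(1-t^g)\CT(P/Q_A)=\sum_{w\in A}\CT\big(PL_w/Q_{A\setminus\{w\}}\big).
$$
By induction the right side has pole order at most $\min\{\#A-2,m_d\}$ at
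$\zeta$. If $A$ is not $d$-admissible, then $1-\zeta^g\neq0$ and the same
bound holds for $\CT(P/Q_A)$. If $A$ is $d$-admissible, then dividing by
$1-t^g$ gives a pole order of at most $\#A-1$, and $\#A-1\leq m_d$. This
completes the induction.

For the lower bound we may assume $m_d\geq1$. Let $A$ be $d$-admissible with
$m_d+1$ elements. If $A$ were contained in $[0,n]$, we could adjoin the
weight $\min A-\delta(A)\in W$ without changing $\delta(A)$ or $g(A)$. So
$A$ has a negative element, and likewise a positive one. Take
$P=Q_{W\setminus A}$. Then
$$
F(t):=\CT(P/Q)=\CT(1/Q_A)=\sum_k t^{|k|},
$$
summed over the relations with nonnegative entries. Since both signs occur
in $A$, the rational hyperplane $\sum k_ww=0$ meets the open positive
orthant. Hence there are $m_d$ linearly independent relations $k^{(i)}$ with
positive entries. Their nonnegative integer combinations are distinct, so
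$$
F(t)\geq\prod_{i=1}^{m_d}\big(1-t^{|k^{(i)}|}\big)^{-1}\qquad(0<t<1).
$$
Thus $\pole_1F\geq m_d$. By Lemma~\ref{relations}, $F$ is a series in $t^d$,
so $\pole_\zeta F=\pole_1F$.
\end{proof}

\begin{remark}
The use of~\eqref{second} to split a fraction is a standard step in the
theory of vector partition functions; see Szenes and Vergne
\cite[Lemma~1.8]{SV} and the version in \cite[Lemma~2.1(c)]{Mi}.
Admissibility is the rank one case of the lattice condition in
\cite[Theorem~5.1]{De}, where it comes from closed torus orbits. Moving a
pole from $1$ to $\zeta$ with a series in $t^d$ is an idea from the proof of
\cite[Theorem~1.10]{De}.
\end{remark}

\begin{example}
Let $n=8$. The set $\{-4,2,8\}$ has $g=3$, so $m_3\geq2$. Since all weights
are even, a $6$-admissible set needs $12\mid\delta$. The candidates
$\{-8,4\}$, $\{-6,6\}$ and $\{-4,8\}$ have $g=3,2,3$. Hence $m_6=0$, and the
universal denominator does not vanish at the primitive sixth roots of unity.
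\end{example}

\section{Dixmier's Formula for Binary Forms}

It remains to compute $m_d$. Odd and even $n$ can be treated together.

\begin{proposition}\label{count}
Suppose that $\zeta$ has order $d$ and $\zeta^\varepsilon$ has order
$e\geq2$. Then
$$
m_d=\left\lfloor\frac{n-1}{e}\right\rfloor+
\begin{cases}
\phantom{-}1&\text{if $n\equiv2\bmod4$ and $e=2$,}\\
-1&\text{if $4\mid n$ and $e>2$ is an even divisor of $n-2$,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Let $\#A\geq 2$ and $w\in A$. As $\delta$ is even, $\gcd(\delta,w)$ has the
parity of $n$. In particular $\varepsilon\mid g(A)$. So $A$ is
$d$-admissible exactly when $\varepsilon e\mid g(A)$, that is, when
$\varepsilon e\gcd(\delta,w)\mid\delta$. This forces $2e\mid\delta$, and for
$\delta=2e$ it is equivalent to $\gcd(2e,w)\leq2$.

Let $m\geq1$ and $r=n-me\geq0$. The arithmetic progressions in $W$ with step
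$2e$ and $m+1$ terms are
$$
\{c-me,\ c-me+2e,\ \dots,\ c+me\},\qquad -r\leq c\leq r,\quad c\equiv r\bmod2 .
$$
Such a progression is $d$-admissible exactly when
$$
\gamma(c):=\gcd(2e,c+me)\leq2.
$$
Note that $\gamma(c)$ divides $2c$ and that $\gamma(-c)=\gamma(c)$.

If $r$ is odd, $c=1$ works. If $r\geq2$ is even, $c=2$ works unless
$\gamma(2)=4$, which means that $e$ is even and $me\equiv2\bmod4$. In that
event $\gamma(4)=2$, so $c=4$ works if $r\geq4$. We are left with $r=0$, and
with $r=2$, $e$ even, $4\mid n$. In these two cases only $c=0$ remains.
Since $\gamma(0)=e\gcd(2,m)$, it works exactly when $e=2$ and $m$ is odd. So
one of the progressions is $d$-admissible, except precisely when
\begin{enumerate}
\item[(i)] $r=0$, and either $e\neq2$ or $n\not\equiv2\bmod4$; or
\item[(ii)] $r=2$, $e>2$ is even, and $4\mid n$.
\end{enumerate}
Both exceptions have $r<e$, so they occur only for $m=\lfloor n/e\rfloor$.

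The gaps of any $d$-admissible set are multiples of $2e$ with sum at most
$2n$. So there are at most $\lfloor n/e\rfloor$ gaps, and if there are that
many, they all equal $2e$. Therefore $m_d=\lfloor n/e\rfloor-1$ if (i) or
(ii) occurs, and $m_d=\lfloor n/e\rfloor$ otherwise. This is the stated
formula, because $\lfloor n/e\rfloor-\lfloor(n-1)/e\rfloor$ is $1$ if
$e\mid n$ and $0$ if not.
\end{proof}

\begin{theorem}[Derksen]\label{main}
For every $n\geq3$, the universal denominator of $R=K[V_n]^{\SL_2}$ is
$$
D_n(t)=
\begin{cases}
\displaystyle\prod_{i=2}^{n-1}(1-t^{2i})&\text{if $n$ is odd,}\\[2ex]
\displaystyle(1+t)\prod_{i=2}^{n-1}(1-t^i)&\text{if $n\equiv2\bmod4$,}\\[2ex]
\displaystyle(1+t)(1-t^{n/2-1})(1-t^{n-1})\prod_{i=2}^{n-3}(1-t^i)
&\text{if $n\equiv0\bmod4$.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Let $d$ and $e$ be the orders of $\zeta$ and $\zeta^\varepsilon$. If $e=1$,
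then $u(\zeta)=n-2$ by Lemma~\ref{basic}(b). If $e\geq2$, then
$u(\zeta)=m_d$ by Theorems~\ref{compare} and~\ref{poles}.

The polynomial $E(t)=\prod_{i=2}^{n-1}(1-t^{\varepsilon i})$ vanishes at
$\zeta$ to order $n-2$ if $e=1$, and to order $\lfloor(n-1)/e\rfloor$ if
$e\geq2$. In the three cases of the theorem, $D_n/E$ is
$$
1,\qquad 1+t,\qquad \frac{1+t}{1+t^{n/2-1}}.
$$
In the last case $n/2-1$ is odd, so the zeros of $1+t^{n/2-1}$, all simple,
are the roots of unity whose order is an even divisor of $n-2$. Thus $D_n/E$
supplies exactly the corrections $\pm1$ of Proposition~\ref{count}. Hence
$D_n$ vanishes to order $u(\zeta)$ at every $\zeta$, and $D_n(0)=1$.
\end{proof}

The polynomial $D_n$ is due to Dixmier \cite{Di}, who showed that
$D_n(t)H(R,t)$ is a polynomial and conjectured that $D_n$ is the reduced
denominator of $H(R,t)$. According to \cite{Ha}, a preprint of Smith
\cite{Sm} asserts this equality. We have not seen that preprint and do not
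use it. Its assertion concerns one Hilbert series, whereas
Theorem~\ref{main} also bounds the denominators of all finitely generated
graded $R$-modules.

Derksen's proof first identifies $u(\zeta)$ with the dimension of the fixed
locus of $\zeta$ in $\operatorname{Spec}R$
\cite[Theorem~1.10 and Lemma~2.2]{De}. He bounds this dimension from above
using closed orbits, the Jordan decomposition and the geometry of torus
quotients, and from below using stability and a tangent space calculation.
Brouwer, Draisma and Popoviciu carry out such a calculation in
\cite[Lemma~3.2]{BDP}. The most concise earlier proof that we know is Han's
\cite[Proposition~2.1]{Ha}. It also relies on Derksen's identification, and
goes through closed orbits, semisimple parts, stability and a fiber
dimension argument. Both Derksen and Han count weights in a residue class
(see \cite[Example~5.5]{De}), and our progressions with centers $1$, $2$ and
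$4$ are those in Han's count. Proposition~\ref{count} is a uniform version
of that step. The simplification lies in the steps before it. Once the
classical value $\dim R=n-2$ is granted, the identities~\eqref{first}
and~\eqref{second} replace both the fixed locus theorem and all the geometry
of orbits.

\begin{thebibliography}{99}

\bibitem{BDP} A.~E.~Brouwer, J.~Draisma and M.~Popoviciu,
{\it The degrees of a system of parameters of the ring of invariants of a
binary form}, Transform. Groups {\bf 20} (2015), 953--967.

\bibitem{De} H.~Derksen, {\it Universal denominators of Hilbert series},
J.~Algebra {\bf 285} (2005), 586--607. Numbering as in arXiv:math/0305111.

\bibitem{DK} H.~Derksen and G.~Kemper, {\it Computational Invariant Theory},
Springer, 2002.

\bibitem{Di} J.~Dixmier, {\it Quelques r\'esultats et conjectures concernant
les s\'eries de Poincar\'e des invariants des formes binaires}, Lecture
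Notes in Math. {\bf 1146}, Springer, 1985, 127--160.

\bibitem{Ha} B.~Han, {\it Parameter degrees for binary forms and the minimal
lists for octavics}, arXiv:2612.40990.

\bibitem{Hi} D.~Hilbert, {\it \"Uber die vollen Invariantensysteme},
Math. Ann. {\bf 42} (1893), 313--373.

\bibitem{Mi} T.~Milev, {\it Partial fraction decompositions and an algorithm
for computing the vector partition function}, arXiv:0910.4675.

\bibitem{Sm} Smith Jr., {\it The reduced denominator of the Hilbert series
of a binary form}, preprint, December 2026, doi:10.5281/zenodo.25314768
(as cited in \cite{Ha}).

\bibitem{Sp} T.~A.~Springer, {\it Invariant Theory}, Lecture Notes in Math.
{\bf 585}, Springer, 1977.

\bibitem{SV} A.~Szenes and M.~Vergne, {\it Residue formulae for vector
partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. {\bf 30} (2003),
295--342.

\end{thebibliography}

\end{document}
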